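\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Effect of Coding Across Files in Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate-memory trade-off of coded caching is known exactly when caches store uncoded bits.
For arbitrary codes it is known, in general, only up to a factor of about two.
We show that the rate of Maddah-Ali and Niesen is \emph{exactly} optimal, for every number of users $K$ and every cache size, among all strategies, linear or not, in which either one of the two phases is local.
Divide the library into equal shards.
It is enough that there are $K(K+1)/2$ shards and the server reads only those containing a requested file; the caches may then be arbitrary.
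It is also enough that the caches encode $K$ shards separately; the delivery may then be arbitrary.
The same rate is optimal for large libraries when the caches code within modules that each meet a vanishing fraction of the files.
For the multi-level model with per-file placement, we find exactly when clustering all the levels is optimal at every cache size, and we show that memory-sharing is near-optimal when every level receives enough memory.
The case in which neither phase is local remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Coded caching \cite{MAN} fills the caches of $K$ users so that one broadcast can later serve many different requests at once.
When each cache holds a fraction $t/K$ of the library, the scheme of \cite{MAN} transmits $(K-t)/(t+1)$ files.
A basic question is whether any strategy can do better when the library is large.

For caches that store uncoded bits the answer is no \cite{WTP,YMAuncoded}.
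Coding across files does help when there are few files \cite{CFL,TianChen,GV}.
For arbitrary codes, Yu, Maddah-Ali, and Avestimehr \cite{YMA} showed that the scheme of \cite{MAN} is within a factor of about two of the optimum.
For large libraries they also proved it exactly optimal when $K\le5$, when $t\le1$, and when each cache holds roughly half of the library or more.
This leaves most pairs $(K,t)$ undecided.

Less is known when files differ in popularity.
Hachem, Karamchandani, and Diggavi \cite{HKD} studied a multi-level popularity model \cite{HKDaccess}.
They showed that sharing the memory among the levels is within a factor of $192$ of the optimum when each cache has many users, and that clustering the levels is within a factor of $72$ when each cache has one user.
They left mixtures of the two setups open.

In this paper, we prove exact converses for every $K$ and $t$ that assume no algebraic structure.
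Each converse leaves one phase \emph{completely unrestricted}, and only limits which files the other phase may combine.
In the first, the caches are arbitrary functions of the library, and the server reads only the shards of the library that contain a requested file.
In the second, the broadcast is arbitrary, and the caches apply arbitrary functions to separate shards.
In both cases a shard may hold a constant fraction of the library.
We then extend the second result to placements in which different parts of a file are coded together with different sets of files.
Finally, we apply the method to the multi-level model, including the mixed setup of \cite{HKD}.

These results do not settle the unrestricted question.
They show that a strategy which beats \cite{MAN} by a fixed amount on large libraries must mix files globally in \emph{both} phases.

The closest earlier work is \cite{YMA}.
Our starting point, Lemma~\ref{lemma:rotation}, is a rearrangement of the telescoping argument behind the high-memory bound of that paper, and the special case of Theorem~\ref{thm:exact}(b) for separately coded files could also be extracted from their inequality.
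The new steps are two ways of removing the loss that coding across files causes in this argument.
One measures a cache by what it reveals about the requested files alone.
The other runs the strategy on hybrids of several independent libraries, in the spirit of the copy technique of Zhang and Yeung \cite{ZY}.

Section~\ref{sec:setup} describes the setups and the locality conditions, and Section~\ref{sec:prelim} recalls the achievable rates.
The results are stated in Section~\ref{sec:results} and interpreted in Section~\ref{sec:comparison}.
All proofs are in the appendices.

\section{Setup}
\label{sec:setup}
A server holds $N$ independent files $W_1,\ldots,W_N$, each uniform on $F$ bits.
All entropies are measured in units of $F$ bits.
There are $K\ge2$ caches.
In the \emph{placement phase}, cache $k$ stores a function $Z_k$ of the library, with $H(Z_k)\le M$.
In the \emph{delivery phase}, the server learns the demand $d$ and broadcasts a function $X_d$ of the library, with $H(X_d)\le R$.
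Each user must recover its file from $X_d$ and its own cache.
We write the proofs for exact recovery.
If a vanishing error probability is allowed, Fano's inequality adds a vanishing term at each use of this requirement.

\subsection{Single-level and multi-level setups}
In the \emph{single-level} setup, each cache has one user, who may request any file.

In the \emph{mixed} setup of \cite{HKD}, the files are divided into levels, and level $i$ has $N_i$ files.
The levels form two classes.
For each $i\in\cF$, every cache has $U_i$ users who request files of level $i$.
If $\cG\ne\emptyset$, every cache has one further user, and exactly $K_i$ of these $K$ users request from level $i\in\cG$, in an arrangement that is not known in advance.
The \emph{multi-user} setup is the case $\cG=\emptyset$, and the \emph{single-user} setup is the case $\cF=\emptyset$.

Let $P_i$ be the total number of users of level $i$, so that $P_i=KU_i$ for $i\in\cF$ and $P_i=K_i$ for $i\in\cG$.
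We assume $N_i\ge P_i$.
For $A\subseteq\cG$, write $N_A=\sum_{i\in A}N_i$ and $K_A=\sum_{i\in A}K_i$.

\subsection{Locality conditions}
\begin{definition}
Partition the files into $S$ \emph{shards} of equal size.
The placement is \emph{shard-separate} if each $Z_k$ is a tuple of functions of one shard each.
The \emph{leakage} of the delivery is
\[
\lambda=\max_d H\left(X_d\mid\text{all shards that contain a file requested in $d$}\right),
\]
and the delivery is \emph{shard-local} if $\lambda=0$.
When every shard is a single file, we speak of \emph{per-file placement} and \emph{local delivery}.
\end{definition}

The next condition lets each part of a file be coded together with its own set of files.

\begin{definition}
A placement is \emph{$(g,\epsilon)$-modular} if the bits of the library can be partitioned into a set $C$ of at most $\epsilon NF$ bits and \emph{modules} $B_1,B_2,\ldots$, such that:
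\begin{itemize}
\item each module contains bits from at most $g$ files; and
\item each cache is a tuple $Z_k=(Z_{k,a})_a$, where $Z_{k,a}$ is a function of $(B_a,C)$.
\end{itemize}
\end{definition}

Per-file placement is $(1,0)$-modular.
None of these conditions restricts the form of the encoding or decoding functions.

\section{Preliminaries}
\label{sec:prelim}
For integers $k\ge0$ and $s\ge1$, define the line
\[
\ell_{k,s}(\mu)=\frac{s(2k-s+1)-k(k+1)\mu}{s(s+1)}.
\]
The line $\ell_{K,s}$ passes through the points $\left(\frac tK,\frac{K-t}{t+1}\right)$ for $t=s-1$ and $t=s$.
These points lie on a convex curve, so their piecewise-linear interpolation is
\[
R_K(\mu)=\max\left\{0,\ \max_{1\le s\le K}\ell_{K,s}(\mu)\right\}.
\]

\begin{lemma}[{\cite{MAN}}]
\label{lemma:man}
In the single-level setup, the rate $R_K(M/N)$ is achievable as $F\to\infty$, using per-file placement and local delivery.
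\end{lemma}

For $\mu\in(0,1]$ we have $R_K(\mu)\le1/\mu-1$.
Indeed, $\ell_{K,s}(\mu)\le1/\mu-1$ is equivalent to $2s(K+1)\le K(K+1)\mu+s(s+1)/\mu$, which follows from the AM-GM inequality and $s\le K$.

For the mixed setup, \cite{HKD} proposes to cluster levels of $\cG$ and to share memory with the levels of $\cF$.
We cluster all of $\cG$ into one level, labeled $0$, with $N_0=N_\cG$ and $U_0=1$.
Let $\mathcal{L}=\cF\cup\{0\}$, or $\mathcal{L}=\cF$ if $\cG$ is empty.
Applying Lemma~\ref{lemma:man} to each row of $K$ users gives a rate of at most
\begin{equation}
\label{eq:Phi}
\Phi(M)=\min\left\{\sum_{i\in\mathcal{L}}U_i\left(\frac1{\nu_i}-1\right):\ \sum_{i\in\mathcal{L}}N_i\nu_i\le M,\ 0<\nu_i\le1\right\}.
\end{equation}

\section{Main results}
\label{sec:results}
\subsection{Single-level setup}

\begin{theorem}
\label{thm:exact}
Let the library be divided into $S$ equal shards.
For every $K$ and $M$, the optimal rate is exactly $R_K(M/N)$ within each of the following classes of strategies:
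\begin{enumerate}
\item[(a)] arbitrary placement and shard-local delivery, if $S\ge K(K+1)/2$;
\item[(b)] shard-separate placement and arbitrary delivery, if $S\ge K$.
\end{enumerate}
With $U$ users at every cache, where $U$ divides the shard size, the optimal rate in both classes is $U\cdot R_K(M/N)$.
\end{theorem}

In particular, once $N\ge K(K+1)/2$, no placement of any kind improves on \cite{MAN} unless the broadcast depends on files that nobody requested.
The next theorem gives robust versions of both parts.

\begin{theorem}
\label{thm:robust}
Consider any strategy for the single-level setup with $N\ge K$.
\begin{enumerate}
\item[(a)] If its leakage is $\lambda$ for some partition into $S\ge K$ equal shards, then
\[
R\ge R_K(\kappa M/N)-K\lambda,
\]
where $\kappa=1$ if $S\ge K(K+1)/2$, and $\kappa=S/(S-K+1)$ otherwise.
\item[(b)] If its placement is $(g,\epsilon)$-modular, then
\[
R\ge R_K(M/N)-K\epsilon-\frac{K(K-1)(g-1)}{2(N-1)}.
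\]
\end{enumerate}
\end{theorem}

For fixed $K$, part (b) is asymptotically tight whenever $g=o(N)$ and $\epsilon=o(1)$.

For example, suppose that each cached symbol is an arbitrary function of $w$ consecutive files.
Cut the library into blocks of $b=\lceil\sqrt{wN}\rceil$ files, and put the last $w-1$ files of each complete block into $C$.
The placement is then $(b,(w-1)/b)$-modular.
Thus such sliding-window codes gain at most $O(K^2\sqrt{w/N})$ over \cite{MAN}.

\subsection{Multi-level setup}
Call the class $\cG$ \emph{balanced} if it is empty or
\begin{equation}
\label{eq:balanced}
\frac{N_A}{N_\cG}\ge\frac{K_A(K_A+1)}{K(K+1)}\qquad\text{for all }A\subseteq\cG.
\end{equation}
Roughly, a set of levels that attracts a fraction $x$ of the users must hold at least a fraction $x^2$ of the files.

\begin{theorem}
\label{thm:single-user}
Consider the single-user setup with per-file placement and arbitrary delivery.
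The clustering rate $R_K(M/N)$ is exactly optimal at every $M$ if and only if $\cG$ is balanced.
\end{theorem}

\begin{theorem}
\label{thm:mixed}
Consider the mixed setup with $\cG$ balanced, and a strategy of one of the following two kinds:
\begin{itemize}
\item it has per-file placement, in which case let $M'=M$;
\item it has local delivery and $\eta=\max_iP_i/N_i<1$, in which case let $M'=M/(1-\eta)$.
\end{itemize}
Suppose that the minimizer in $\Phi(M')$ satisfies $K\nu_i\ge s$ for all $i\in\mathcal{L}$, where $s\ge1$ is an integer.
Then
\[
R\ge\frac{s}{s+1}\,\Phi(M').
\]
\end{theorem}

Thus the superposition proposed in \cite{HKD} is within a factor $1+1/s$ of every strategy with per-file placement, for any number of levels.
The theorem does not cover regimes in which some level is left uncached.

\section{Comparison}
\label{sec:comparison}
\subsection{Comparing the two conditions}
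The lower bounds all use one experiment.
Line up $K$ files and rotate them past the users over $s$ broadcasts.
Tell user $k$ all but the first $k$ of these files.
Whatever this user then learns, and the broadcasts alone do not reveal, must be charged to its cache.
The line $\ell_{K,s}$ results if the charge is at most $kM/N$.

With coding across files, this can fail in two ways.
If the other $N-K$ files are revealed, the cache may hold far more than $kM/N$ about the $k$ remaining files.
If they are hidden, they can act as keys shared by the cache and the broadcast.
Separate placement rules out the first problem, and local delivery rules out the second.
This is why either condition suffices alone.

Some lower bound on $S$ is needed in Theorem~\ref{thm:exact}(a).
For $N=S=K$, the scheme of \cite{CFL} achieves $R=K-1$ at $M=1/K$ with local delivery, while $R_K(1/K^2)=K-\frac{K+1}{2K}$ is larger.

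\subsection{The role of hybrid libraries}
When modules overlap the files in different patterns, revealing whole files cuts through the modules.
We therefore give every user a target \emph{library} of its own.
For each demand, the server assembles one hybrid library, taking the modules of each requested file from the target of the user who requested it.
Each user can assemble the matching cache content.
After $N$ broadcasts every target has been delivered.
The targets now behave as $K$ large files that are coded separately, at the same ratio $M/N$.

\subsection{Removing both conditions}
Fix $K$ and $M/N$, and suppose that some strategies beat $R_K(M/N)$ by $\Delta>0$ for arbitrarily large $N$.
By Theorem~\ref{thm:robust}, their leakage is at least $\Delta/K$ for every partition into $K(K+1)/2$ equal shards.
Moreover, their placements cannot be cut into modules of $o(N)$ files by removing a vanishing fraction of the bits.
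We do not know whether such strategies exist.

\appendices
\section{Information-theoretic lower bound}
We write $V_{\le k}=(V_1,\ldots,V_k)$ and $V_{>k}=(V_{k+1},\ldots,V_K)$, and similarly for other sequences.
We write $\langle j\rangle$ for the element of $\{1,\ldots,K\}$ congruent to $j$ modulo $K$.
We will also use the fact that, if $A$ is independent of $(B,B')$, then
\begin{equation}
\label{eq:mono}
I(Z;A\mid B)=I(Z,B;A)\le I(Z,B,B';A)=I(Z;A\mid B,B').
\end{equation}

\begin{lemma}[{cf.\ \cite{YMA}}]
\label{lemma:rotation}
Let $V_1,\ldots,V_K,C$ be independent, and let $1\le s\le K$.
Let $X_1,\ldots,X_s$ and $Y_1,\ldots,Y_K$ satisfy $H(X_m)\le r$ and
\[
H(V_{k-m+1}\mid X_m,Y_k,C)=0\qquad\text{for }1\le m\le s,\ m\le k\le K.
\]
Then
\[
\sum_{m=1}^s\sum_{j=1}^{K-m+1}H(V_j)-\frac{s(s+1)}2\,r\le\sum_{k=1}^KD_k,
\qquad
D_k=I(Y_k;V_{\le k},X_{\le s}\mid V_{>k},C).
\]
\end{lemma}

\begin{proof}
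All quantities below are conditioned on $C$.
Fix $k$ and $m\le\min\{s,k\}$, and let $j=k-m+1$.
Since $X_m$ and $Y_k$ determine $V_j$,
\[
H(V_j\mid X_{\le m},V_{>j})=I(Y_k;V_j\mid X_{\le m},V_{>j})\le I(Y_k;X_m,V_j\mid X_{<m},V_{>j}).
\]
Adding $(X_m,V_j)$ to the conditioning on the right gives the conditioning for $m+1$.
By the chain rule, the sum of the right-hand sides over $m$ is at most $D_k$.

Now sum over $k$, and group the left-hand sides by $m$.
For each $m$, the chain rule and independence give
\[
\sum_{j=1}^{K-m+1}H(V_j\mid X_{\le m},V_{>j})
=H(V_{\le K-m+1}\mid X_{\le m},V_{>K-m+1})
\ge\sum_{j=1}^{K-m+1}H(V_j)-mr.
\]
Summing over $m$ proves the lemma.
\end{proof}

When $H(V_j)=h$ for all $j$, the double sum in the lemma equals $h\,s(2K-s+1)/2$.

\section{Proofs for the single-level case}
\subsection{Reduction from shards to files}
\label{app:shards}
Regard each shard as one file of size $(N/S)F$.
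Suppose that the caches request distinct shards.
They can be served by $N/S$ broadcasts, the $r$-th of which delivers the $r$-th file of each requested shard.
In the new units, we obtain a strategy for $S$ files that serves all demands for distinct files.
It has the same rate, the same ratio $M/N$, and leakage at most $\lambda$.
Its placement is per-file if the original placement was shard-separate.
With $U$ users per cache, $N/(SU)$ broadcasts suffice, and the new rate is $R/U$.

The two proofs below use only demands for distinct files.
Hence it is enough to prove Theorem~\ref{thm:robust}(a) for $S=N$.
The converse in Theorem~\ref{thm:exact} then follows from Theorem~\ref{thm:robust}, with $\lambda=0$ for part (a) and $(g,\epsilon)=(1,0)$ for part (b).
Achievability is Lemma~\ref{lemma:man}, applied to each row of users.

\subsection{Proof for local delivery (Theorem~\ref{thm:robust}(a))}
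Order the caches uniformly at random, and call their contents $Y_1,\ldots,Y_K$.
Independently, let $V_1,\ldots,V_K$ be distinct files chosen uniformly at random.
Information quantities are evaluated for fixed choices, and $\E$ averages over the choices.

Let $X_m$ be the broadcast for the demand in which the $k$-th cache requests $V_{\langle k-m+1\rangle}$.
We apply Lemma~\ref{lemma:rotation} with constant $C$ and $r=R$.
Since $H(X_m\mid V_{\le K})\le\lambda$,
\[
D_k\le I(Y_k;V_{\le k}\mid V_{>k})+s\lambda.
\]

For a random cache $Z$ and a random ordering $n_1,\ldots,n_N$ of the files, let
\[
f_i=\E\,I(Z;W_{n_i}\mid W_{n_1},\ldots,W_{n_{i-1}}).
\]
The chain rule gives $\sum_{i=1}^Nf_i\le M$.
By \eqref{eq:mono} and symmetry, $0\le f_1\le\cdots\le f_N$.
Furthermore, $\E\,I(Y_k;V_{\le k}\mid V_{>k})=\sum_{i=K-k+1}^Kf_i$.
Therefore
\begin{equation}
\label{eq:local}
\frac{s(2K-s+1)}2-\frac{s(s+1)}2R\le\sum_{i=1}^Ki\,f_i+Ks\lambda.
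\end{equation}

We claim that
\begin{equation}
\label{eq:weights}
\sum_{i=1}^Ki\,f_i\le\frac{K(K+1)}2\cdot\frac{\kappa M}N.
\end{equation}
For $\kappa=N/(N-K+1)$, this follows from $f_i\le f_K\le M/(N-K+1)$ for $i\le K$.

Now let $N\ge K(K+1)/2$.
The sequence $(f_i)$ is a nonnegative combination of the step sequences $\mathbf{1}\{i>a\}$, for $0\le a<N$.
It therefore suffices to show that
\[
\sum_{a<i\le K}i\le\frac{K(K+1)}2\cdot\frac{N-a}N.
\]
This is clear for $a=0$ and for $a\ge K$.
For $1\le a<K$, it is equivalent to $(a+1)N\ge K(K+1)$, which holds.

Combining \eqref{eq:local} and \eqref{eq:weights}, we get
\[
R\ge\ell_{K,s}(\kappa M/N)-\frac{2K\lambda}{s+1}.
\]
Since $s\ge1$ and $R\ge0$, maximizing over $s$ completes the proof.\qed

\subsection{Proof for modular placement (Theorem~\ref{thm:robust}(b))}
Let $B$ denote all the bits outside $C$, so that $H(B)\ge(1-\epsilon)N$.
Let $V_1,\ldots,V_K$ be independent copies of $B$, independent of $C$.
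Each pair $(V_j,C)$ is a uniformly distributed library.
Define
\[
Y_k=\big(Z_k(V_1,C),\ldots,Z_k(V_K,C)\big).
\]
Given $(V_{>k},C)$, only the first $k$ entries of $Y_k$ are unknown.
Hence, whatever the broadcasts are,
\begin{equation}
\label{eq:Dk}
D_k\le H(Y_k\mid V_{>k},C)\le kM.
\end{equation}

Fix $m$, and call $V_{\langle k-m+1\rangle}$ the \emph{target} of cache $k$.
We construct a message $X_m$ that delivers every target.

\subsubsection{One demand}
Let $d=(d_1,\ldots,d_K)$ be a demand for distinct files.
The \emph{owner} of a module is the smallest $k$ such that the module contains a bit of file $d_k$, if there is such a $k$.
Form a hybrid $B^d$ by copying each module from the target of its owner, or from $V_1$ if it has no owner.
Then $(B^d,C)$ is a uniformly distributed library.

Every $Z_{k,a}(B^d_a,C)$ is a component of $Y_k$, so $Y_k$ determines $Z_k(B^d,C)$.
From the broadcast $X_d(B^d,C)$, cache $k$ therefore recovers file $d_k$ of the hybrid.
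This agrees with file $d_k$ of its target, except on the bits that lie in modules with an owner smaller than $k$.
We append these bits of the targets, uncoded, for all $k$.
Let $e(d)$ be their total size in units of $F$.

Suppose that $d$ is uniformly random, and consider a bit of file $d_k$.
Its module meets at most $g-1$ other files.
So the probability that the module meets one of $d_1,\ldots,d_{k-1}$ is at most $(k-1)(g-1)/(N-1)$.
Hence
\[
\E\,e(d)\le\delta:=\frac{K(K-1)(g-1)}{2(N-1)}.
\]

\subsubsection{All the files}
Arrange the files on a circle in a uniformly random order.
Consider the $N$ demands formed by $K$ consecutive files.
Each is uniformly distributed, so for some order the sum of their values $e(d)$ is at most $N\delta$.
Fix such an order.

Over these $N$ demands, every cache requests every file once.
Let $X_m$ consist of the $N$ broadcasts and the appended bits.
Then $H(X_m)\le N(R+\delta)$, and $(X_m,Y_k,C)$ determines the whole target of cache $k$.

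\subsubsection{Conclusion}
Lemma~\ref{lemma:rotation} and \eqref{eq:Dk} give
\[
(1-\epsilon)N\,\frac{s(2K-s+1)}2-\frac{s(s+1)}2N(R+\delta)\le\frac{K(K+1)}2M.
\]
Since $(2K-s+1)/(s+1)\le K$, this implies $R\ge\ell_{K,s}(M/N)-K\epsilon-\delta$.
Maximizing over $s$ completes the proof.\qed

\section{Proofs for the multi-level case}
\subsection{A bound for all the levels together}
As in \cite{HKD}, we involve a different number of caches for each level.

\begin{lemma}
\label{lemma:multi}
Let $\cG$ be balanced, and consider a strategy of either kind in Theorem~\ref{thm:mixed}.
There are numbers $\mu_i\in[0,1]$, $i\in\mathcal{L}$, with $\sum_{i\in\mathcal{L}}N_i\mu_i\le M'$, such that for all $s\in\{1,\ldots,K\}$ and all $k_i\in\{0,\ldots,K\}$,
\[
R\ge\sum_{i\in\mathcal{L}}U_i\,\ell_{k_i,s}(\mu_i).
\]
\end{lemma}

\begin{proof}
\emph{Memory of each level.}
We first define $\mu_i\in[0,1]$ for the original levels $i\in\cF\cup\cG$.

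For per-file placement, write $Z_k=(Z_{k,n})_n$.
Let $\mu_i$ be the average of $H(Z_{k,n})$ over all caches $k$ and all files $n$ of level $i$.
The components of $Z_k$ are independent, so $\sum_iN_i\mu_i\le M$.

For local delivery, let $\mathcal{A}$ be a uniformly random set containing $P_i$ files of each level $i$.
Let $\mu_i=\E\,I(Z;W_n\mid W_{\mathcal{A}})$, where $Z$ is a random cache and $n$ is a random file of level $i$ outside $\mathcal{A}$.
By \eqref{eq:mono} and the chain rule, $\sum_{n\notin\mathcal{A}}I(Z;W_n\mid W_{\mathcal{A}})\le M$.
Hence $\sum_i(N_i-P_i)\mu_i\le M$, and so $\sum_iN_i\mu_i\le M'$.

In both cases, if $\cG\neq\emptyset$, put $\mu_0=\sum_{i\in\cG}N_i\mu_i/N_0$.

\emph{The demands.}
Order the caches at random, and call their contents $Y_1,\ldots,Y_K$.
At each position $j\in\{1,\ldots,K\}$, place $U_i$ files of every level $i\in\cF$.
If $\cG\ne\emptyset$, also place one file of a level $\gamma(j)\in\cG$.
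The map $\gamma$, chosen below, takes each value $i$ exactly $K_i$ times.
All the placed files are distinct and chosen uniformly at random within their levels.

Let $X_m$ be the broadcast for the demand in which the users of the $k$-th cache request the files at position $\langle k-m+1\rangle$.
This demand is admissible.

For $i\in\mathcal{L}$, call the files of level $i$ at the last $k_i$ positions \emph{active}.
Let $V_j$ consist of the active files at position $j$.
Then
\begin{equation}
\label{eq:multi-left}
\sum_{m=1}^s\sum_{j=1}^{K-m+1}H(V_j)\ge\sum_{i\in\mathcal{L}}U_i\sum_{m=1}^s(k_i-m+1)=\sum_{i\in\mathcal{L}}U_i\,\frac{s(2k_i-s+1)}2.
\end{equation}

\emph{The charge to the caches.}
We claim that each active file of original level $i$ at a position $j\le k$ contributes at most $\mu_i$ to $\E D_k$.

For per-file placement, let $C$ consist of all the files in the library that are not active.
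Then $D_k\le H(Y_k\mid V_{>k},C)$, which is the sum of the entropies of the components of $Y_k$ that belong to files in $V_{\le k}$.
The claim follows.

For local delivery, let $C$ consist of the placed files that are not active.
The broadcasts are functions of $(V_{\le K},C)$, so $D_k=I(Y_k;V_{\le k}\mid V_{>k},C)$.
Expand this by the chain rule, one file $W_n$ at a time.
By \eqref{eq:mono}, each term can only increase if we condition on all the other placed files and on one more random file of the same level as $n$.
This conditioning set, together with $n$, has the distribution used to define $\mu_i$.
The claim follows again.

An active file at position $j$ is thus charged $K-j+1$ times.
So a level $i\in\cF$ contributes at most $U_i\mu_ik_i(k_i+1)/2$ to $\sum_k\E D_k$.

\emph{The class $\cG$.}
Assume $k_0\ge1$, since otherwise $\cG$ contributes nothing.
List the levels of $\cG$ in increasing order of $\mu_i$, repeating level $i$ exactly $K_i$ times.
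Choose $\gamma$ so that the first $k_0$ entries of this list occupy the active positions, in this order.
They are then charged $k_0,k_0-1,\ldots,1$ times, respectively.

For $u\ge0$, let $A=\{i\in\cG:\mu_i>u\}$ and $c=K-K_A$.
The levels in $A$ occupy the last $a=\max\{k_0-c,0\}$ active positions, and are charged $a(a+1)/2$ times in total.
Since $k_0\le K$,
\[
\frac{a(a+1)}{k_0(k_0+1)}\le\frac{(K-c)(K-c+1)}{K(K+1)}\le\frac{N_A}{N_0},
\]
where the last step is \eqref{eq:balanced}.
Integrating over $u$ shows that $\cG$ contributes at most $\mu_0k_0(k_0+1)/2$.

Altogether, $\sum_k\E D_k\le\sum_{i\in\mathcal{L}}U_i\mu_ik_i(k_i+1)/2$.
Combining this with \eqref{eq:multi-left} in Lemma~\ref{lemma:rotation} proves the lemma.
\end{proof}

\subsection{Proof of exact optimality (Theorem~\ref{thm:single-user})}
The rate $R_K(M/N)$ is achievable by Lemma~\ref{lemma:man}.
If $\cG$ is balanced, Lemma~\ref{lemma:multi} with $k_0=K$ gives $R\ge\ell_{K,s}(M/N)$ for every $s$, so this rate is optimal.

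Suppose instead that \eqref{eq:balanced} fails for a set $A$.
Take $0<M\le N_A/K$, and let $\nu=M/N_A$.
Mark $K$ disjoint pieces of size $\nu$ in every file of the levels in $A$, and store the $k$-th piece of each such file in cache $k$.

Compare the delivery with sending all $K$ requested files.
Each of the $K_A$ users requesting from $A$ already has one piece of its file.
For each pair of these users, one XOR replaces the two pieces that they hold for each other.
The rate is therefore
\[
K-\frac{K_A(K_A+1)}2\cdot\frac M{N_A}<K-\frac{K(K+1)}2\cdot\frac MN=R_K(M/N).\qed
\]

\subsection{Proof of approximate optimality (Theorem~\ref{thm:mixed})}
Let $(\nu_i)$ be the minimizer in $\Phi(M')$, and put $x_i=s/\nu_i\in[s,K]$.
Round $x_i-\frac12$ at random to an adjacent integer $k_i$, so that $\E k_i=x_i-\frac12$.
Then $0\le k_i\le K$, and the variance of $k_i$ is at most $\frac14$.
Hence $\E[2k_i+1]=2x_i$ and $\E[k_i(k_i+1)]\le x_i^2$, which gives
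\[
\E\,\ell_{k_i,s}(\mu_i)\ge\frac{2sx_i-s^2-x_i^2\mu_i}{s(s+1)}
=\frac s{s+1}\left(\frac1{\nu_i}-1-\frac{\mu_i-\nu_i}{\nu_i^2}\right).
\]

The vector $(\mu_i)$ of Lemma~\ref{lemma:multi} lies in the closure of the convex feasible set in \eqref{eq:Phi}, with $M'$ in place of $M$.
First-order optimality of $(\nu_i)$ therefore gives $\sum_iU_i(\mu_i-\nu_i)/\nu_i^2\le0$.
Averaging Lemma~\ref{lemma:multi} over the $k_i$, we get
\[
R\ge\frac s{s+1}\sum_{i\in\mathcal{L}}U_i\left(\frac1{\nu_i}-1\right)=\frac s{s+1}\,\Phi(M').\qed
\]

\end{document}
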